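# Exact exponents beyond mean field in the instanton theory of non-ergodic transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the instanton theory of dynamical fluctuations at a non-ergodic transition with its critical fluctuations included. We first show that the instanton has no drift, contrary to the calculation behind the proposed exponents $\zeta=2$, $\gamma=3/4$ and $\nu=1/4$. A formal reduction of the normalized path weight leads instead to a fourth-order equation with a random field for the local relaxation time. We analyze this equation rigorously, in infinite volume and in every dimension $d<8$. The correlation function and the four-point susceptibility converge to scaling forms, and the time, amplitude and length exponents are $\zeta=8/d-1$, $\gamma=2$ and $\nu=2/d$. In three dimensions they are $5/3$, $2$ and $2/3$, and the final decay has a stretched exponential tail with exponent $3/4$.

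---

As a glassy system approaches a non-ergodic transition, its time correlation function rests on a plateau for a longer and longer time [1]. The events that end the plateau are correlated in space. They are measured by the covariance $C_4(\boldsymbol r,t)$ of the local overlap between the configurations at times $0$ and $t$, and by its spatial integral $\chi_4(t)$ [2]. Let $\epsilon$ be the distance from the transition. One expects $\chi_4$ to peak at a time $t_*\sim\epsilon^{-\zeta}$ with a height $\epsilon^{-\gamma}$, and $C_4$ to have a range $r_*\sim\epsilon^{-\nu}$ at that time.

At the mean-field level, mode coupling theory gives $\nu=1/4$ [3], and $\gamma=2$ once the squared response is included [4]. The dominant fluctuations act as a static random shift of $\epsilon$, and they invalidate mean-field theory below eight dimensions [4,5]. There, the most complete theory is stochastic $\beta$-relaxation [6], according to which the transition of a liquid is rounded. That theory describes the plateau regime, and the final decay, where $\chi_4$ peaks, is outside its scope [7].

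Iwata and Sasa [8] approached the final decay directly. They regarded it as an instanton in the time direction and attributed the divergences to its Goldstone mode. With a conjectured Gaussian distribution for the instanton position, they obtained $\zeta=2$, $\gamma=3/4$ and $\nu=1/4$ in three dimensions, and left critical fluctuations untreated. Their later work [9] analyzes the Goldstone mode of a single degree of freedom.

In this Letter we correct the equation for the instanton position and then determine its critical behavior without further approximation. To our knowledge, exact exponents for the peak of $\chi_4$ below eight dimensions have not been obtained before in an order parameter theory of this transition.

## Framework:

The model of Ref. [8] assigns the weight $e^{-F/B}$ to an order parameter field with $\phi(x,0)=\phi_0>1$ and $\phi(x,\infty)=0$, where

$$F=\frac12\int_0^\infty\! dt\int d^dx\,N^2,\qquad N=\partial_t^2\phi-W_\epsilon'(\phi)-D\Delta^2\phi, \tag{1}$$

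and $W_\epsilon=\phi^2[(\phi-1)^2+\epsilon]$. A saddle connection occurs at $\epsilon=0$. The connecting orbit is the kink $\phi_*(t)=1/(1+e^{\lambda t})$, with $\lambda=\sqrt2$. The orbit from $\phi_0$ to the plateau is $\phi_{\rm B}(t)=1/[1-(1-\phi_0^{-1})e^{-\lambda t}]$. Up to a small correction, one writes

$$\phi(x,t)=\phi_*(t-\theta(x))+\phi_{\rm B}(t)-1 , \tag{2}$$

so that $\theta(x)$ is the local relaxation time. The counterparts of $C_4$ and $\chi_4$ are the covariance $C_\phi(x,t)$ of $\phi(0,t)$ and $\phi(x,t)$, and $\chi_\phi(t)=\int d^dx\,C_\phi(x,t)$.

In Ref. [8], the value $\zeta=2$ comes from a steady drift of order $\epsilon^2$ of a free kink under the auxiliary dynamics $\partial_s\phi=-\delta F/\delta\phi$. This drift is in fact zero. For a spatially uniform profile, $\delta F/\delta\phi=\hat LN$ with $\hat L=\partial_t^2-W_\epsilon''(\phi)$, and $\hat L\,\partial_t\phi=\partial_tN$. A front $\phi(t-us)$ joining the two saddles therefore obeys

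$$u\int dt\,(\partial_t\phi)^2=\int dt\,\partial_t\phi\,\hat LN=\int dt\,N\partial_tN=0, \tag{3}$$

because $N$ vanishes at both saddles.

We thus reduce the weight anew. As in Ref. [8], we drop terms that are nonlinear in the gradients of $\theta$. On the plateau,
$$\phi-1\simeq(1-\phi_0^{-1})e^{-\lambda t}-e^{-\lambda(\theta-t)}.$$
We multiply $N$ by $\partial_t\phi$ and integrate from a point of the plateau to $t=\infty$. The first two terms give the value of $W_\epsilon-(\partial_t\phi)^2/2$ at that point. This is $\epsilon-be^{-\lambda\theta}$, with $b=4(1-\phi_0^{-1})$. The last term gives $\kappa\Delta^2\theta$, with $\kappa=c_1D$ and $c_1=\int(\partial_t\phi_*)^2dt$. The small correction to (2) cancels the part of $N$ orthogonal to the Goldstone mode, which leaves

$$F\simeq\frac1{2c_1}\int d^dx\,\big(\kappa\Delta^2\theta+\epsilon-be^{-\lambda\theta}\big)^2 . \tag{4}$$

In agreement with (3), the integrand tends to a constant as $\theta\to\infty$. Hence $e^{-F/B}$ alone cannot be normalized. The missing factor is the Jacobian $\det(\kappa\Delta^2+\lambda be^{-\lambda\theta})$, which is not constant. Restoring it amounts to requiring that the bracket in (4) be a white noise:

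$$\kappa\Delta^2\theta+\epsilon+\eta(x)=be^{-\lambda\theta},\qquad \langle\eta(x)\eta(x')\rangle=B_1\delta^d(x-x'), \tag{5}$$

where $\eta$ is Gaussian and $B_1=c_1B$. The same equation results if $\epsilon$ in $W_\epsilon$ is given the static random shift identified in Refs. [5,6].

The passage from (1) to (5) is formal, like the corresponding step in Ref. [8]. We take (2) and (5) as the definition of the theory, and prove the results below for it.

Equation (5) describes an elastic surface with a random load [10], pressed against a wall, as in wetting with disorder [11]. Random-field surfaces without a wall are treated rigorously in Ref. [12]. The second-order analogue with a hard wall is the divisible sandpile [13]. Its analysis rests on the maximum principle, which $\Delta^2$ does not obey.

The natural scales of (5) are

$$\ell=(B_1/\epsilon^2)^{1/d},\qquad t_\epsilon=\epsilon\ell^4/\kappa,\qquad h=\lambda t_\epsilon\propto\epsilon^{1-8/d}. \tag{6}$$

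Linearizing (5) gives the response $(\kappa k^4+\lambda\epsilon)^{-1}$, and hence the mean-field values $\nu=1/4$ and $\gamma=2$. In that approximation the variance of $\lambda\theta$ is of order $h^{d/4}$. For $d<8$ it therefore fails as $\epsilon\to0$, and this is the regime we solve.

Let $t_*$ be any time at which $\chi_\phi$ is maximal, and define
$$r_*^2=\int |x|^2|C_\phi(x,t_*)|\,d^dx\Big/\int|C_\phi(x,t_*)|\,d^dx .$$
The symbol $\asymp$ means that the ratio of the two sides stays between positive constants.

**Theorem.** *Let $1\le d<8$ and $h\ge1$. Almost surely, (5) has exactly one solution on $\mathbf R^d$ with $R^{-d-4}\int_{|x|<R}|\theta|\to0$ as $R\to\infty$. This solution is statistically homogeneous. There are functions $\Phi(\tau)$, $\mathcal C(x,\tau)$ and $X(\tau)=\int\mathcal C\,d^dx$, depending on $d$ alone, with the following properties.*

*(i) As $\epsilon\to0$, uniformly in $x$ and $t\geq0$,*

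$$\begin{aligned}\langle\phi(x,t)\rangle&=\phi_{\rm B}(t)-1+\Phi(t/t_\epsilon)+o(1),\\ C_\phi(\ell x,t)&=\mathcal C(x,t/t_\epsilon)+o(1),\\ \chi_\phi(t)&=\ell^d\,[X(t/t_\epsilon)+o(1)].\end{aligned} \tag{7}$$

*For every $p$, $|C_\phi(\ell x,t)|\le C_p(1+|x|)^{-p}$, uniformly in $t$ and $\epsilon$.*

*(ii) $\Phi$ falls continuously and monotonically from $\Phi(0)=1$ to $0$. $X$ is continuous and vanishes at $0$ and at $\infty$. For almost every $\tau>0$,*

$$X(\tau)\ge\big[(8/d-1)\,\tau\,\Phi'(\tau)\big]^2 . \tag{8}$$

*(iii) $t_*\asymp t_\epsilon$, $r_*\asymp\ell$, and $\epsilon^2\chi_\phi(t_*)\to B_1\max X>0$. Thus*

$$\zeta=8/d-1,\qquad\gamma=2,\qquad\nu=2/d. \tag{9}$$

*(iv) For $d\le3$, $-\ln\Phi(\tau)\asymp\tau^{d/4}$ as $\tau\to\infty$.*

## Analysis:

We first show that a solution is determined locally by the noise, uniformly in $\epsilon$. The method is an improvement from scale to scale above a random radius, a strategy borrowed from homogenization theory [14]. We then show that the distribution of the kink position is continuous, and derive the scaling forms from these two facts.

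Below, $U_r$ is the ball of radius $r$ about the origin, and a cutoff is a smooth function with values in $[0,1]$ and compact support. The constants $c$ and $C$ never depend on $h$.

***Solutions.*** Put $\theta(\ell x)=t_0+t_\epsilon\Theta(x)$, with $t_0=\lambda^{-1}\ln(b/\epsilon)$. Then (5) becomes

$$\Delta^2\Theta+1+\xi=e^{-h\Theta}, \tag{10}$$

where $\xi$ is a unit white noise. Let $V(s)=e^{-hs}/h$. We also allow the hard wall $h=\infty$, for which $V(s)=0$ if $s\ge0$ and $V(s)=\infty$ otherwise.

We call $\Theta$ a solution in an open set if $\Theta$ and $V(\Theta)$ are locally integrable there, $\mu:=\Delta^2\Theta+1+\xi$ belongs to $H^{-2}_{\rm loc}$, and

$$-(\mu,w)\le\int[V(\Theta+w)-V(\Theta)] \tag{11}$$

for every compactly supported $w\in H^2$. Here $(\cdot,\cdot)$ is the duality pairing. Taking $w\geq0$ shows that $\mu\ge0$.

For finite $h$, (11) is equivalent to $\mu=e^{-h\Theta}$, and $(\mu,w)$ is the ordinary integral $\int\mu w$ [15]. Indeed, the kernel of $(1-\Delta)^{-1}$ is positive, so $|w|\le(1-\Delta)^{-1}|(1-\Delta)w|$. This gives $\int\omega\mu|w|\le\|\omega\mu\|_{H^{-2}}\|w\|_{H^2}$ for any cutoff $\omega$ and smooth $w$, and the identity follows by density.

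***Removal of the noise.*** For $\rho=1,2,4,\dots$, we examine a solution at scale $\rho$ through $\Theta^\rho(x)=\rho^{-4}\Theta(\rho x)$. This solves the same problem, with noise $\xi(\rho\,\cdot)$ and with $h$ replaced by $H=h\rho^4$. Define

$$\psi^\rho=-(\Delta^2+1)^{-1}\xi(\rho\,\cdot),\qquad a_\rho=\sup_{U_3}|\psi^\rho|,\qquad \beta_\rho=a_\rho+\rho^{-4},\qquad m(\rho)=\|\Theta^\rho\|_{L^1(U_2)} .$$

The growth condition of the theorem says that $m(\rho)\to0$. When working at one scale we omit the index $\rho$. The function $v=\Theta-\psi-a$ satisfies

$$\mu=\Delta^2v+1-\psi , \tag{12}$$

so $v\in H^2_{\rm loc}$ by elliptic regularity.

For $d<8$, the Gaussian field $\psi^1$, whose spectrum is $(1+k^4)^{-2}$, is continuous. Hence $a_1$ has a Gaussian tail. Moreover, $a_\rho$ has the law of $\rho^{-d/2}a_1$. Fix a small $\delta>0$, and let $\rho_*$ be the smallest dyadic scale such that $\beta_\rho\le\delta^2$ for all dyadic $\rho\ge\rho_*$. Summing over scales gives

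$$P(\rho_*>R)\le Ce^{-cR^d}. \tag{13}$$

The constants here depend on $\delta$. Those in (14)–(19) do not.

***An energy estimate.*** Let $v\in H^2(U_2)$, let $g\ge0$ be integrable, and let $A\geq0$. Suppose that every cutoff $\omega$ supported in $U_2$ satisfies

$$\int\nabla^2v:\nabla^2(\omega v)+\int\omega g\le A, \tag{14}$$

where $\nabla^2$ denotes the Hessian. We claim that

$$\|v\|^2_{H^2(U_{3/2})}+\int_{U_{3/2}}g\le C\big(A+\|v\|_{L^1(U_2)}^2\big). \tag{15}$$

Let $f(r)=\int_{U_r}(|\nabla^2v|^2+g)$. For $3/2\le r<r'\le2$, a cutoff between $U_r$ and $U_{r'}$ gives
$$f(r)\le A+C(r'-r)^{-2}f(r')^{1/2}\|v\|_{H^1(U_{r'})}.$$
On $U_{r'}$, the Gagliardo–Nirenberg inequality reads
$$\|v\|_{H^1}\le C\|\nabla^2v\|_2^{\alpha}\|v\|_1^{1-\alpha}+C\|v\|_1,\qquad \alpha=\frac{d+2}{d+4}<1 .$$
Young's inequality then yields, for some $n=n(d)$,
$$f(r)\le\tfrac12f(r')+A+C(r'-r)^{-n}\|v\|_{L^1(U_2)}^2 .$$
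We iterate this along radii whose gaps shrink geometrically, with a ratio larger than $2^{-1/n}$. The result is the required bound on $f(3/2)$. The lower derivatives are bounded by the same interpolation, and (15) follows.

***The height of the kink.*** Consider a solution in $U_3$, at a scale where $\beta\le\delta^2$. In $U_3$ we have

$$(1-\psi)v+V(\Theta)\ge|v|/2-4a . \tag{16}$$

For $v\ge0$ this follows from $|\psi|\le1/2$ and $V\geq0$. For $v<0$ it follows from $V(s)\ge-2s$ and $\Theta\le v+2a$.

Insert $w=-\omega v$ in (11). Since $\Theta+w=(1-\omega)\Theta+\omega(\psi+a)$ and $\psi+a\ge0$, convexity gives
$$(\mu,\omega v)+\int\omega V(\Theta)\le H^{-1}\int\omega .$$
By (12) and (16), condition (14) holds with $g=|v|/2$ and $A=C\beta$. Therefore

$$\|v\|^2_{H^2(U_{3/2})}+m(\rho/2)\le C\,[\beta_\rho+m(\rho)^2]. \tag{17}$$

Take $\delta$ so small that $2C\delta^2\le\delta$. Suppose that $\Theta$ is a solution in $U_{3\rho_1}$ and that $m(\rho_1)\le\delta$, for some dyadic $\rho_1\geq\rho_*$. Downward induction in (17) gives

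$$m(\rho)\le\delta,\qquad\|v\|_{H^2(U_{3/2})}\le C\delta\qquad(\rho_*\le\rho\le\rho_1). \tag{18}$$

For a solution on $\mathbf R^d$ with the growth condition, (18) thus holds at every scale $\rho\ge\rho_*$.

***Locality.*** Let $\Theta$ and $\Theta'$ be solutions with the same $h$. We work at a scale where their noises agree in $U_3$, where $\beta\le\delta^2$ for the noise of $\Theta$, and where $m,m'\le\delta$. Put $y=\Theta-\Theta'$ and $Y=\|y\|_{L^1(U_2)}\le2\delta$. We show that

$$\|y\|_{L^1(U_1)}\le C\delta^{1/3}\,Y. \tag{19}$$

First, $\Delta^2y=\mu-\mu'$, so $y\in H^2_{\rm loc}$. Add (11) for $\Theta$ with $w=-\omega y$ to (11) for $\Theta'$ with $w=\omega y$. Convexity gives $(\mu-\mu',\omega y)\le0$. Hence (15) applies with $A=g=0$, and
$$\|y\|_{H^2(U_{3/2})}\le CY .$$
From now on, fix a cutoff $\omega$ equal to $1$ on $U_1$ and supported in $U_{4/3}$. Then
$$0\le I:=(\mu'-\mu,\omega y)=-\int\nabla^2y:\nabla^2(\omega y)\le CY^2 .$$

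Next, let $\sigma$ be the sign of $y$, mollified over a distance $s\le1/10$. Then $|\sigma|\le1$ and $|\nabla^j\sigma|\le Cs^{-j}$. Moving the mollifier onto $\omega y$ gives
$$\int\omega\sigma y\ge\int\omega|y|-Cs\|\nabla(\omega y)\|_1 .$$
Using (12), and the bound $\|v\|_{H^2(U_{3/2})}\le C\delta$ from (17), we obtain
$$\int\omega|y|\le(\mu,\omega\sigma y)+C\,(s+\delta s^{-2}+\delta^2)\,Y .$$

It remains to bound the force exerted by the wall.

- For $h=\infty$, the choice $w=-\omega(1+\sigma)y/2$ in (11) gives $(\mu,\omega\sigma y)\le-(\mu,\omega y)$. This is at most $I$, because $(\mu',\omega y)\ge0$.
- For finite $h$, put $z=\min(|y|,Hy^2)$. Then $y(\mu'-\mu)=\mu y(e^{Hy}-1)\ge\mu z/2$ and $|y|\le z+(z/H)^{1/2}$. The Cauchy–Schwarz inequality gives
$$(\mu,\omega\sigma y)\le\int\omega\mu|y|\le2I+\big[2I\,(\mu,\omega)/H\big]^{1/2}.$$
Here $(\mu,\omega)\le C$ by (12), and $1/H\le\delta^2$.

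In both cases $(\mu,\omega\sigma y)\le C\delta Y$. The choice $s=\delta^{1/3}$ proves (19).

In the unscaled variables, (19) compares the integrals of $|y|$ over $U_\rho$ and $U_{2\rho}$. Given $p$, choose $\delta$ with $C\delta^{1/3}\le2^{-(p+d+4)}$. Suppose that both functions are solutions in $U_r$, that their noises agree there, and that the conditions on $\beta$, $m$ and $m'$ hold at all dyadic scales between $R$ and $r/3$. At the largest such scale $\rho$, we have $\|y\|_{L^1(U_\rho)}\le2\delta\rho^{d+4}$. Iterating (19) down to $R$ gives

$$\|\Theta-\Theta'\|_{L^1(U_R)}\le C_p\,R^{p+d+4}\,r^{-p}. \tag{20}$$

If $r<3R$, this bound follows directly from $m(R),m'(R)\le\delta$.

***Existence, uniqueness and the limit $h\to\infty$.*** Letting $r\to\infty$ in (20) proves uniqueness, for all $1\le h\le\infty$.

For existence we need a closure property. Let $\Theta_n$ be solutions for one noise, with either $h_n=h$ or $h_n\to h=\infty$. Suppose that $\Theta_n-\Theta\to0$ weakly in $H^2_{\rm loc}$, and hence almost everywhere along a subsequence. We claim that $\Theta$ is a solution.

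The inequality obtained from $w=-\omega v$ above bounds $\int\omega V_n(\Theta_n)$, so $V(\Theta)$ is locally integrable by Fatou's lemma. Given $w$ for which the right side of (11) is finite, take $\omega=1$ on its support. Testing (11) for $\Theta_n$ with $w+\omega(\Theta-\Theta_n)$ gives
$$-(\mu_n,w)+(\mu_n,\omega(\Theta_n-\Theta))\le\int\omega\,[V_n(\Theta+w)-V_n(\Theta_n)] .$$
The second term on the left equals $\int\omega|\nabla^2(\Theta_n-\Theta)|^2+o(1)$. Fatou's lemma now yields (11) for $\Theta$.

At a scale $\rho_1\ge\rho_*$, minimize the strictly convex, coercive functional
$$\int_{U_3}\big[\tfrac12|\nabla^2v|^2+(1-\psi)v+V(\psi+a+v)\big]$$
over $v\in H_0^2(U_3)$. Then $\psi+a+v$ is a solution in $U_3$. Comparison with $v=0$, together with (16), gives $m(\rho_1)\le C\beta_{\rho_1}\le\delta$, so (18) applies.

As $\rho_1\to\infty$, these solutions converge in $L^1_{\rm loc}$ by (20). By (18), their differences from $\psi^1$ are bounded in $H^2_{\rm loc}$. The limit $\Theta_h$ is therefore a solution on $\mathbf R^d$. It obeys (18) for every small $\delta$, and so it satisfies the growth condition. Uniqueness makes it statistically homogeneous.

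The bounds (18) do not involve $h$. Compactness, closure and uniqueness thus give $\Theta_h\to\Theta_\infty$ in $L^1_{\rm loc}$ as $h\to\infty$, almost surely.

By $\Theta_h(x)$ we mean the Lebesgue value, which by homogeneity exists almost surely at each given $x$. Averaging over $U_1$ shows that $\Theta_h(x)\to\Theta_\infty(x)$ in probability. It also shows, by (13) and (18), that $\langle\Theta_h(x)^2\rangle\le C$. Finally, the average of the definition of $\mu$ shows that this measure has mean density $1$.

***Continuity of the distribution.*** The kink is sharp on the scale $t_\epsilon$, so we must exclude an accumulation of $\Theta$ near any one value. We prove that, for all $\tau$, $h$ and $0<s<1$,

$$P(|\Theta(0)-\tau|\le s)\le Cs^{c}. \tag{21}$$

Let $\Gamma$ be the kernel of $(\Delta^2+1)^{-1}$. Then
$$\Theta=\psi^1+\Gamma*(\mu+\Theta-1),$$
and the total variation of $\mu+\Theta-1$ has mean density at most $C$. The idea is that $\psi^1$ is rougher than the second term, which therefore cannot cancel it.

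Let $\mathcal D$ be a product of four finite differences along the first axis, with steps $|u_i|\le r\le1$. The part $\Gamma_j$ of $\Gamma$ with $|k|\sim2^j$ obeys $\|\nabla^n\Gamma_j\|_1\le C2^{(n-4)j}$, where $j=0$ includes all low frequencies. Hence

$$\langle|\mathcal D(\Theta-\psi^1)|\rangle\le C\|\mathcal D\Gamma\|_1\le C\sum_{j\geq0}\min(2^{-4j},r^4)\le Cr^{15/4}.$$

On the other hand, $\mathcal D\psi^1$ is Gaussian. Keeping only the modes with $1/r\le k_1\le2/r$ and $|k|\le3/r$, we find

$$\langle(\mathcal D\psi^1)^2\rangle\ge c\,r^{8-d}\prod_{i=1}^4(u_i/r)^2 .$$

Choose eight independent points $z_i^0,z_i^1$ ($i=1,\dots,4$), uniformly from the segment $[0,r]$ of the first axis, and put $u_i=z_i^1-z_i^0$. Consider the sixteen sums $z_1^{j_1}+\dots+z_4^{j_4}$ with $j_i\in\{0,1\}$. Let $P_0$ be the probability in (21).

Four applications of the Cauchy–Schwarz inequality, as for Gowers' cube norms [16], followed by Jensen's inequality and homogeneity, show that $|\Theta-\tau|\le s$ holds at all sixteen points with probability at least $P_0^{16}$. On this event $|\mathcal D\Theta|\le16s$. Thus either $|\mathcal D(\Theta-\psi^1)|>s$ or $|\mathcal D\psi^1|\le17s$.

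We bound the first probability by Markov's inequality. For the second we use the Gaussian density, the inequality $\min(1,x)\le x^{1/2}$, and $\langle|r/u_i|^{1/2}\rangle\le C$. This gives
$$P_0^{16}\le Cr^{15/4}/s+C\,(s\,r^{d/2-4})^{1/2}.$$
With $s=r^{29/8}$, the right side is at most $Cr^{1/16}$ for every $d\ge1$. This proves (21).

***Scaling forms.*** Put $\tau=(t-t_0)/t_\epsilon$. The random part of (2) at the point $\ell x$ is
$$G_h(x,\tau)=\frac1{1+e^{h(\tau-\Theta_h(x))}} .$$
This is the average of $\mathbf 1\{\Theta_h(x)>\tau+S/h\}$ over an independent logistic variable $S$. We define $G_\infty=\mathbf 1\{\Theta_\infty>\tau\}$ and
$$\Phi(\tau)=\langle G_\infty(0,\tau)\rangle,\qquad \mathcal C(x,\tau)={\rm Cov}\big(G_\infty(0,\tau),G_\infty(x,\tau)\big).$$

Let $\Theta'$ be the solution obtained by resampling the noise outside $U_r$. By (13) and (20),
$$\langle\|\Theta-\Theta'\|_{L^1(U_1)}\rangle\le C_pr^{-p}.$$
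The two solutions can lie on opposite sides of a level only if $\Theta$ is within $s$ of that level or $|\Theta-\Theta'|>s$. So (21) gives

$$\int_{U_1}\langle|G_h-G_h'|\rangle\le Cs^c+C_pr^{-p}/s . \tag{22}$$

With $s=r^{-p/2}$, this decays faster than any power of $r$, since $p$ is arbitrary.

Now resample twice, independently: once outside the ball of radius $|x|/2$ about $0$, and once outside the ball of the same radius about $x$. The two resulting solutions are independent. Write the covariance as an average over the pairs $(z,x+z)$ with $z\in U_1$, and apply (22) at both ends. We obtain

$$|{\rm Cov}(G_h(0,\tau),G_h(x,\tau))|\le C_p(1+|x|)^{-p} \tag{23}$$

for every $p$, uniformly in $\tau$ and $1\le h\le\infty$.

Furthermore,
$$\langle|G_h-G_\infty|\rangle\le C(2s)^c+P(|\Theta_h(0)-\Theta_\infty(0)|>s)+P(|S|>hs).$$
The left side therefore tends to zero as $h\to\infty$, uniformly in $x$ and $\tau$. By (21) and (23), the functions $\Phi$, $\mathcal C$ and $X$ are uniformly continuous in $\tau$. Since $t_0/t_\epsilon\to0$, dominated convergence proves (i).

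Because $\Theta_\infty\geq0$ has no atoms, $\Phi(0)=1$ and $X(0)=0$. Because $|\mathcal C|\le\Phi(\tau)$, (23) gives $X(\infty)=0$.

***The peak.*** To show that $X$ does not vanish identically, we compare fluctuations with the response to a change of $\epsilon$, in the spirit of Ref. [17]. We take $h=\infty$ and write $\zeta=8/d-1$.

For $1\le q\le2$, the field $\hat\xi(x)=q^{-1}\xi(q^{-2/d}x)$ is again a unit white noise. Let $\hat\Theta$ be its solution. Then
$$\Theta^{(q)}(x)=q^{-\zeta}\hat\Theta(q^{2/d}x)$$
solves the hard-wall problem with $1+\xi$ replaced by $q+\xi$. In particular, $P(\Theta^{(q)}(0)>\tau)=\Phi(q^\zeta\tau)$.

Fix $\tau>0$ and $0<\alpha\le1$. For large $R$, put
$$R'=R+\sqrt R,\qquad q=1+(\alpha/|U_{R'}|)^{1/2},\qquad \tilde\xi=\xi+(q-1)\mathbf 1_{U_{R'}}.$$
By the Cameron–Martin formula, the law of $\tilde\xi$ has a density with respect to that of $\xi$, and this density has variance $e^\alpha-1$. Let $\bar G$ be the spatial average of $G_\infty(\cdot,\tau)$ over $U_R$. By (23), its variance is $[X(\tau)+o(1)]/|U_R|$. Hence

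$$|\langle\bar G[\tilde\xi]\rangle-\Phi(\tau)|^2\le(e^\alpha-1)\,[X(\tau)+o(1)]/|U_R| . \tag{24}$$

In $U_{R'}$, the solution for $\tilde\xi$ and $\Theta^{(q)}$ solve the same problem. We may therefore apply (20) about each point of $U_R$, with $r$ of order $\sqrt R$. The random radii involved have bounded moments. For $\tilde\xi$, this follows from (13) and the Cauchy–Schwarz inequality with the density above. For $\Theta^{(q)}$, it follows from (13) and (18) applied to $\hat\Theta$ with a smaller $\delta$. As in (22), we conclude that
$$\langle\bar G[\tilde\xi]\rangle=\Phi(q^\zeta\tau)+O(R^{-p})\quad\text{for every }p.$$

Divide (24) by $(q-1)^2$, let $R\to\infty$, and then let $\alpha\to0$. The result is
$$\limsup_{\tau'\downarrow\tau}\frac{|\Phi(\tau')-\Phi(\tau)|}{\tau'-\tau}\le\frac{\sqrt{X(\tau)}}{\zeta\tau}\qquad\text{for every }\tau>0 .$$
Since $\Phi$ is continuous, it is locally Lipschitz on $(0,\infty)$, and (8) follows. This completes (ii). Since $\Phi$ is not constant, $\max X>0$.

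The function $X$ vanishes at both ends, and the convergence in (7) is uniform. Therefore $t_*/t_\epsilon$ stays in a compact subset of $(0,\infty)$, and $\ell^{-d}\chi_\phi(t_*)\to\max X$.

At the peak, $\int|C_\phi(\ell x,t_*)|\,d^dx$ is bounded below, while the integrand is at most $1/4$. A fixed amount of this integral thus comes from outside a fixed ball. Together with (23), this gives $r_*\asymp\ell$ and proves (iii).

***The long-time tail.*** For $d\le3$, functions in $H^2$ are bounded. Applying (18) at the scale $\rho_*$ gives $\Theta_\infty(0)\le C\rho_*^4$. Then (13) yields $\Phi(\tau)\le Ce^{-c\tau^{d/4}}$.

For the opposite bound, fix a nonzero cutoff $\omega$ in $U_1$ and put $\omega_\rho=\omega(\cdot/\rho)$, with $\rho\geq1$. With probability at least $e^{-C\rho^d}$, we have $(\xi,\omega_\rho)\le-2\int\omega_\rho$. On this event, $(\mu,\omega_\rho)\ge0$ implies
$$\int\Theta_\infty\Delta^2\omega_\rho\ge\int\omega_\rho .$$
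The mean of $\Theta_\infty$ over $U_\rho$ is then at least $2c_0\rho^4$, for some $c_0>0$. By homogeneity and the Cauchy–Schwarz inequality,
$$c_0\rho^4e^{-C\rho^d}\le\big\langle(\Theta_\infty(0)-c_0\rho^4)_+\big\rangle\le C\,\Phi(c_0\rho^4)^{1/2}.$$
This proves (iv) and completes the proof of the theorem.

## Conclusion:

We have determined the critical behavior of the instanton theory defined by (2) and (5) for all $d<8$. In three dimensions,
$$\zeta=5/3,\qquad\gamma=2,\qquad\nu=2/3,$$
in place of the values $2$, $3/4$ and $1/4$ of Ref. [8]. The Goldstone mode is indeed the source of the divergences. Its distribution, however, is not Gaussian, and its width is comparable to its mean. Time-temperature superposition and a stretched exponential tail with exponent $3/4$ follow from the theory.

The mean-field value $\gamma=2$ survives below eight dimensions, whereas $\nu$ does not. The exponents obey $\gamma=d\nu$, and $\nu$ equals the lower bound $2/d$ of Chayes et al. for disordered systems [18]. At $d=8$, the formulas (9) join the values of the linearized theory. Our three-dimensional values are near the simulation estimates $\zeta\simeq2.0$, $\gamma\simeq1.7$ and $\nu\simeq0.8$ of Ref. [2], as quoted in Ref. [8]. They disagree with the ratios $\gamma/\zeta\simeq0.4$ and $\nu/\zeta\simeq0.22$ of Ref. [19].

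The theorem concerns (5), not the unreduced field (1) or a microscopic liquid. The terms nonlinear in $\nabla\theta$, dropped here as in Ref. [8], are not small when $h\gg1$. They could change the exponents of the full field, as could a time dependence of the noise. In a liquid, the rounding of the transition [6,7] would also confine these power laws to a crossover range. Extending the locality estimate (20) to include the nonlinear terms is the natural next problem.
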